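\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[capitalize, noabbrev]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\{ #1 \}}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\SSPNP}{\textsf{SSP-NP}}
\newcommand{\LOP}{\textsf{LOP}}
\newcommand{\sat}{\textsc{Sat}}

\begin{document}

\title{A Short Proof That Stackelberg Pricing Is $\Sigma^p_2$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a Stackelberg pricing game, a leader prices some of the items of a combinatorial optimization problem, and a follower then buys an optimal solution.
Grüne, Henke, Rotenberg, and Wulf proved that maximizing the leader's revenue is $\Sigma^p_2$-complete whenever the underlying problem is $\LOP$-complete or $\SSPNP$-complete.
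This covers knapsack, vertex cover, TSP, and many other classical problems.

We give a short proof of their theorem in full generality.
It uses a formula with three kinds of clauses, in which only three literals have a value to the follower.
A single argument treats maximization, minimization, and feasibility problems under all the price restrictions of the original result.
It also shows that distinguishing revenue at least~$3$ from revenue at most~$2$ is $\Sigma^p_2$-hard.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{Stackelberg pricing game} is played on the items of a combinatorial optimization problem.
The leader owns some of the items and announces a price for each of them.
The remaining items are offered by competitors on fixed terms.
The follower buys a feasible set that is best under these prices, and the leader earns whatever is paid for the leader's items.
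The model goes back to the work of Labbé, Marcotte, and Savard \cite{LMS} on highway tolls.
It has since been studied for general network problems (Briest et al.\ \cite{BHK}), for knapsack (Pferschy et al.\ \cite{PNPS}), and for packing problems (Böhnlein et al.\ \cite{BSS}).

\paragraph{Example.}
Suppose that the leader owns two items $z$ and $g$, which are worth $2$ and $1$ to the follower, and that the follower may buy any subset of them.
By charging these amounts, the leader earns $3$.
Now let a competitor give away a substitute $s$ for $z$.
The substitute is worth $1$, it cannot be combined with $z$, and it works only together with $g$.
The leader can then earn at most $2$.
Indeed, the only set worth more than $2$ is $\set{g,z}$.
To sell this set, the leader can charge at most $1$ for $g$, or else the follower drops $g$, and at most $1$ for $z$, or else the follower replaces $z$ by $s$.
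Our reduction is this example, with a quantified Boolean formula deciding whether the leader can keep the substitute out of the follower's reach.

\paragraph{The polynomial hierarchy.}
If the follower's problem is $\NP$-hard, one expects the pricing problem to be complete for $\Sigma^p_2$, the second level of the polynomial hierarchy.
For knapsack, this was asked by Pferschy et al.\ \cite{PNPS} and conjectured by Böhnlein et al.\ \cite{BSS}, who proved it for a specially constructed follower's problem.
Grüne, Henke, Rotenberg, and Wulf \cite{GHRW} confirmed the conjecture through a meta-theorem.
It applies to every problem that is complete in the SSP framework of Grüne and Wulf \cite{GW}.
That framework has since been developed further in \cite{GJOW,GOW}, and Sugishita and Carvalho \cite{SC} proved $\Sigma^p_2$-completeness for a pricing variant of bilevel integer programming.
We know of no proof of the meta-theorem other than the original one.

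The original proof has two stages.
The first shows that pricing is hard for \textsc{Satisfiability} (\sat{}).
It uses an outside option for every existential variable, a further global outside option, and profits that grow with the formula.
The second stage transfers the hardness to other problems, in four lemmas for maximization and five for minimization.
Restrictions on the prices are handled in three corollaries.

\paragraph{Our contribution.}
We prove the same meta-theorem \cite[Theorems 1--5 and Corollaries 1--3]{GHRW} by one direct reduction.
Three things make the argument shorter.
\begin{itemize}
\item The items that encode the existential assignment have no value of their own and need no outside options. Nothing even forces them to form a consistent assignment. The follower only needs them as a prerequisite for $g$ and $s$.
\item We do not show that two bilevel problems are equivalent. On a no-instance, we compare the follower's choice with three explicit alternatives, as in the example. This works for arbitrary real prices.
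\item Adding the same constant to all literals takes care of the sign conditions and of all price restrictions at once. Minimization therefore needs no separate proof.
\end{itemize}
For containment in $\Sigma^p_2$, a standard application of Helly's theorem replaces the estimate of the encoding length of the prices.
The only other results we use are the $\Sigma^p_2$-completeness of $\exists\forall$-DNF-\sat{} and the polynomial-time solvability of linear programs.
As a by-product, we obtain a gap of $3$ versus $2$ in the leader's revenue.

Several ingredients come from \cite{GHRW}, where part of the argument is in turn credited to \cite{BSS}.
These are the two priced items per existential variable, the exchange of a leader's item for a competitor's item once a counterexample is found, and the scaling of the nominal weights by a large number.
A uniform shift of the literals appears in \cite[Lemma~5]{GHRW} for the minimization case.
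The numbers in our example are the two-item case of the harmonic valuations known from the analysis of single-price algorithms \cite{BBM,BHK}.

\paragraph{Outline.}
\cref{sec:preliminaries,sec:framework} collect the cited results and the definitions of the framework.
\cref{sec:problem-definition} defines the pricing problem and shows that it lies in $\Sigma^p_2$.
\cref{sec:formula} constructs the formula, and \cref{sec:main} proves the main theorem, \cref{thm:main}.

\section{Preliminaries}
\label{sec:preliminaries}

The class $\Sigma^p_2$ consists of the languages whose words $x$ can be characterized by a condition $\exists y_1 \forall y_2\, V(x,y_1,y_2)$, where $y_1,y_2$ are strings of polynomial length and $V$ is decidable in polynomial time.
Hardness refers to polynomial-time many-one reductions.
For a real-valued function $h$ on a finite set and a subset $X$ of that set, we write $h(X) := \sum_{e \in X} h(e)$.
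We use three classical results.

\medskip\noindent
\textit{Fact 1} (Stockmeyer \cite{Stockmeyer}, Wrathall \cite{Wrathall}).
The following problem is $\Sigma^p_2$-complete.
Given a formula $\psi(A,B)$ in conjunctive normal form (CNF), decide whether there is an assignment $\alpha \colon A \to \set{0,1}$ for which $\psi(\alpha,B)$ is unsatisfiable.
This is $\exists\forall$-DNF-\sat{} for the formula $\neg\psi$.

\medskip\noindent
\textit{Fact 2} (Helly \cite{Helly}).
Finitely many convex sets in $\R^m$ have a common point if and only if any $m+1$ of them, not necessarily distinct, have a common point.

\medskip\noindent
\textit{Fact 3} (Khachiyan \cite{Khachiyan}).
Whether a system of rational linear inequalities has a real solution can be decided in polynomial time.

\section{SSP Framework}
\label{sec:framework}

The following notions are those of \cite{GW,GHRW}.
As usual, instances are assumed to be recognizable in polynomial time.

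\begin{definition}[SSP and LOP problems]
In a \emph{subset search problem} (SSP problem), every instance $I$ has a universe $\U(I)$ and a family $\sol(I) \subseteq 2^{\U(I)}$ of \emph{solutions}.
In a \emph{linear optimization problem} (LOP problem), it has a universe $\U(I)$, a family $\F(I) \subseteq 2^{\U(I)}$ of \emph{feasible sets}, weights $w \colon \U(I) \to \Z$, and a threshold $t \in \Z$, and its solutions are
\[
\sol(I) := \set{X \in \F(I) : w(X) \leq t}.
\]
We require that $\U(I)$, $w$, and $t$ can be computed, and membership in $\F(I)$ and $\sol(I)$ can be tested, in polynomial time.
An LOP problem is a \emph{minimization problem} if always $w,t \geq 0$, and a \emph{maximization problem} if always $w,t \leq 0$.
\end{definition}

For \sat{}, the universe of a CNF formula $\Phi$ is the set $L$ of all positive and negative literals of its variables.
The family $\sol(\Phi)$ consists of the satisfying assignments, each written as the set of its true literals.
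In particular, every member of $\sol(\Phi)$ has exactly $|L|/2$ elements.

\begin{definition}[Completeness]
\label{def:complete}
An SSP problem is \emph{$\SSPNP$-complete} if there is a polynomial-time algorithm that maps every CNF formula $\Phi$, with literal set $L$, to an instance $I$ and an injection $f \colon L \to \U(I)$ such that
\[
\set{X \cap f(L) : X \in \sol(I)} = \set{f(S) : S \in \sol(\Phi)}.
\]
An LOP problem is \emph{$\LOP$-complete} if it has such an algorithm for which, in addition, the produced instances satisfy $w(X) \geq t$ for all $X \in \F(I)$.
\end{definition}

Lists of complete problems can be found in \cite{GW,GHRW}.
As in \cite{GHRW}, we regard an SSP problem as a maximization LOP problem with $\F(I) := \sol(I)$, $w := 0$, and $t := 0$.
Under this convention, every $\SSPNP$-complete problem is $\LOP$-complete.

\section{Problem Definition}
\label{sec:problem-definition}

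Let $\Pi$ be a maximization or a minimization LOP problem.
Put $\sigma := 1$ in the first case and $\sigma := -1$ in the second.
An instance of \textsc{Pricing-$\Pi$} consists of an instance $I$ of $\Pi$, a set $\U_L \subseteq \U(I)$ of leader's items, a function $r \colon \U(I) \to \Z_{\geq 0}$, and a target $T \in \Q_{\geq 0}$.
The question is whether the value of
\begin{equation}\label{eq:pricing}\tag{P}
\begin{aligned}
\max_{d \colon \U_L \to \R}\ & d(X^\star)\\
\text{s.t. } & X^\star \in \argmax_{X \in \F(I)}\ \sigma r(X) - d(X)
\end{aligned}
\end{equation}
is at least $T$, where $d(X)$ stands for $d(X \cap \U_L)$.
We call a set $X^\star$ as in \eqref{eq:pricing} a \emph{best response} to $d$, and $d(X^\star)$ the leader's \emph{revenue}.

Ties are broken in favor of the leader.
For each $X^\star$, the prices to which it is a best response form a polyhedron, so the value of \eqref{eq:pricing} is attained whenever it is finite.
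The question is thus whether some $d$ has a best response $X^\star$ with $d(X^\star) \geq T$.

Problem \eqref{eq:pricing} comprises the three problems of \cite{GHRW}.
For $\sigma = 1$, the function $r$ is the follower's profit.
For $\sigma = -1$, it is a cost, and the follower minimizes $r(X) + d(X)$.
For an SSP problem $\Pi$, the follower maximizes $r(X) - d(X)$ over $\sol(I)$, and the problem is called \textsc{Feas-Pricing-$\Pi$}.

\paragraph{Price restrictions.}
Besides unrestricted prices, we allow any one of the conditions
\begin{equation}\label{eq:restrictions}
0 \leq d, \qquad d \leq r, \qquad 0 \leq d \leq r, \qquad -r \leq d
\end{equation}
to be imposed on $\U_L$.
This includes all variants considered in \cite{GHRW}.
Prices that obey the chosen condition are called \emph{admissible}.
In every variant, the admissible prices form a polyhedron that contains all $d$ with $0 \leq d \leq r$.

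\begin{theorem}
\label{thm:containment}
For every maximization or minimization LOP problem $\Pi$, the problem \textsc{Pricing-$\Pi$} is in $\Sigma^p_2$, with or without a restriction from \eqref{eq:restrictions}.
\end{theorem}
\begin{proof}
Let $m := |\U_L|$.
For $X^\star, X \in \F(I)$, let $K(X^\star,X) \subseteq \R^m$ be the polyhedron of all admissible $d$ with
\[
d(X^\star) \geq T \quad\text{and}\quad \sigma r(X^\star) - d(X^\star) \geq \sigma r(X) - d(X).
\]
We have a yes-instance if and only if, for some $X^\star \in \F(I)$, the sets $K(X^\star,X)$ with $X \in \F(I)$ have a common point.
By Fact~2, this is equivalent to
\[
\exists X^\star \in \F(I)\ \ \forall X_0,\dots,X_m \in \F(I): \quad \bigcap_{j=0}^m K(X^\star,X_j) \neq \emptyset.
\]
Membership in $\F(I)$ can be tested in polynomial time, and by Fact~3 so can the last condition. \qed
\end{proof}

\section{The Formula}
\label{sec:formula}

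Let $\psi(A,B)$ be an instance of the problem in Fact~1, with $A = \set{a_1,\dots,a_n}$.
We introduce variables $x_i$ and $y_i$ that stand for the literals $a_i$ and $\overline a_i$, and three variables $g,z,s$ that play the same roles as in the introductory example.
The idea is that whoever buys $g$ must also buy an assignment $\alpha$ of $A$, and that this assignment unlocks the substitute $s$ exactly if $\psi(\alpha,B)$ is satisfiable.

For a clause $C$ of $\psi$, let $C'$ arise from $C$ by replacing each literal $a_i$ with $x_i$ and each literal $\overline a_i$ with $y_i$.
We define the CNF formula
\[
\Phi \ :=\ (\overline s \lor \overline z) \ \land\ \bigwedge_{i=1}^n (\overline g \lor x_i \lor y_i) \ \land\ \bigwedge_{C \in \psi} (\overline s \lor C').
\]
Let $H := \set{x_1,y_1,\dots,x_n,y_n}$ and $P := H \cup \set{g,z}$.
The positive literals in $P$ will be the leader's items.
An assignment $\alpha$ of $A$ is represented by the set
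\[
H_\alpha := \set{x_i : \alpha(a_i) = 1} \cup \set{y_i : \alpha(a_i) = 0}.
\]

\begin{lemma}
\label{lem:formula}
The formula $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] Let $Q$ be $\emptyset$, or $\set{z}$, or $H_\alpha \cup \set{g,z}$ for some $\alpha$. Then there is an $S \in \sol(\Phi)$ with $S \cap P = Q$ and $s \notin S$.
\item[(b)] If $\psi(\alpha,B)$ is unsatisfiable, then every $S \in \sol(\Phi)$ with $s \in S$ contains an element of $H \setminus H_\alpha$.
\item[(c)] If $\psi(\alpha,B)$ is satisfiable for all $\alpha$, then for every $S \in \sol(\Phi)$ with $g,z \in S$ there is an $S' \in \sol(\Phi)$ with $S' \cap P = (S \cap P) \setminus \set{z}$ and $s \in S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Make the variables in $Q$ true and all others false.
The clauses that contain $\overline s$ are satisfied.
The remaining clauses are satisfied because $g$ is false or $H_\alpha \subseteq Q$.

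(b) Suppose that $s \in S$ and $S \cap H \subseteq H_\alpha$.
Every clause $C'$ contains a literal of $S$.
This is either a literal over $B$ or an element of $H_\alpha$, and the latter stands for a literal of $C$ that is true under $\alpha$.
Hence the values that $S$ gives to $B$ satisfy $\psi(\alpha,B)$, a contradiction.

(c) Since $g \in S$, the set $S$ contains $x_i$ or $y_i$ for every $i$, so $H_\alpha \subseteq S$ for some $\alpha$.
Choose $\beta$ with $\psi(\alpha,\beta) = 1$.
Obtain $S'$ from $S$ by making $z$ false, making $s$ true, and setting $B$ according to $\beta$.
The first clause holds, the clauses that contain $\overline g$ are unaffected, and every $C'$ contains an element of $H_\alpha$ or a literal that is true under $\beta$. \qed
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every $\LOP$-complete maximization or minimization problem $\Pi$, the problem \textsc{Pricing-$\Pi$} is $\Sigma^p_2$-complete.
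For every $\SSPNP$-complete problem $\Pi$, the problem \textsc{Feas-Pricing-$\Pi$} is $\Sigma^p_2$-complete.
Both statements remain true under each restriction in \eqref{eq:restrictions}.
\end{theorem}
\begin{proof}
By the convention of \cref{sec:framework}, the second statement is a special case of the first.
By \cref{thm:containment}, it remains to prove hardness.

Given $\psi$, we build $\Phi$ and apply the algorithm of \cref{def:complete} to it.
This yields an instance $I$ of $\Pi$ with weights $w$ and threshold $t$.
We write $\U,\F,\sol$ for $\U(I),\F(I),\sol(I)$ and identify every literal of $\Phi$ with its image under $f$.
Then $L \subseteq \U$, and the sets $X \cap L$ with $X \in \sol$ are precisely the members of $\sol(\Phi)$.
Thus \cref{lem:formula} holds with $\sol$ in place of $\sol(\Phi)$.
Moreover, $w(X) = t$ for $X \in \sol$, and $w(X) \geq t+1$ for $X \in \F \setminus \sol$.

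Let $N := |L|/2$ and $M := 4N+5$, and let $\mathbf{1}_L$ be the indicator function of $L$.
Define $q \colon \U \to \Z$ by
\[
q(z) := 2, \qquad q(g) := q(s) := 1, \qquad q(e) := 0 \text{ for all other } e.
\]
The pricing instance consists of $I$ and
\[
\U_L := P, \qquad r := M|w| + 4 \cdot \mathbf{1}_L + \sigma q, \qquad T := 3.
\]
It can be computed in polynomial time.
We have $r \geq 0$ on $\U$ and $r \geq 2$ on $\U_L$.

Adding a constant to the follower's objective does not change the best responses.
So we may let the follower maximize $u(X) := v(X) - d(X)$, where $v(X) := \sigma r(X) + Mt - 4\sigma N$.
Since $\sigma|w| = -w$, we have
\[
v(X) = q(X) - M\bigl(w(X) - t\bigr) + 4\sigma\bigl(|X \cap L| - N\bigr).
\]
For $X \in \sol$, the last two terms vanish.
For $X \in \F \setminus \sol$, the sum is at most $4 - M + 4N = -1$.
Hence
\begin{equation}\label{eq:value}
v(X) = q(X) \ \text{ for } X \in \sol, \qquad v(X) < 0 \ \text{ for } X \in \F \setminus \sol.
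\end{equation}
We claim that the leader can earn $3$ if and only if $\psi(\alpha,B)$ is unsatisfiable for some $\alpha$.

\paragraph{``If'' direction.}
Let $\psi(\alpha,B)$ be unsatisfiable.
The leader sets
\[
d(z) := 2, \qquad d(g) := 1, \qquad d := 0 \text{ on } H_\alpha, \qquad d := 1 \text{ on } H \setminus H_\alpha.
\]
These prices satisfy $0 \leq d \leq r$, so they are admissible.
We show that $u \leq 0$ on $\F$.
For $X \in \F \setminus \sol$, this follows from \eqref{eq:value} and $d \geq 0$.
For $X \in \sol$, the items $g$ and $z$ cost exactly what they are worth, so
\[
u(X) = |X \cap \set{s}| - |X \cap (H \setminus H_\alpha)| \leq 0
\]
by \cref{lem:formula}(b).
By \cref{lem:formula}(a), there is a solution $X^\star$ with $X^\star \cap P = H_\alpha \cup \set{g,z}$ and $s \notin X^\star$.
It has $u(X^\star) = 0$, so it is a best response, and $d(X^\star) = 3$.

\paragraph{``Only if'' direction.}
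Let $\psi(\alpha,B)$ be satisfiable for all $\alpha$.
We show that the revenue never exceeds $2$.
Suppose that $X^\star$ is a best response to some $d \colon \U_L \to \R$ and that $d(X^\star) > 2$.
We compare $X^\star$ with three solutions.

First, \cref{lem:formula}(a) with $Q = \emptyset$ gives a solution with $u = 0$.
Hence $v(X^\star) \geq d(X^\star) > 2$, and \eqref{eq:value} shows that $X^\star \in \sol$ and $q(X^\star) > 2$.
No solution contains both $s$ and $z$, so $g,z \in X^\star$ and $s \notin X^\star$.
Therefore $u(X^\star) = 3 - d(X^\star) < 1$.

Second, \cref{lem:formula}(a) with $Q = \set{z}$ gives a solution with $u = 2 - d(z)$.
Hence $2 - d(z) \leq u(X^\star) < 1$, that is, $d(z) > 1$.

Third, \cref{lem:formula}(c) gives a solution $X'$ that contains $s$ and has the same leader's items as $X^\star$ except for $z$.
It satisfies
\[
u(X') = 2 - \bigl(d(X^\star) - d(z)\bigr) = u(X^\star) + d(z) - 1 > u(X^\star).
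\]
This contradicts the choice of $X^\star$. \qed
\end{proof}

Every instance constructed above has a feasible set without leader's items, so it meets the boundedness assumption made in \cite{GHRW}.
The two directions of the proof also give the following.

\begin{corollary}
\label{cor:gap}
In each case of \cref{thm:main}, it is $\Sigma^p_2$-hard to distinguish instances of value at least $3$ from instances of value at most $2$.
In particular, approximating the optimal revenue within a factor smaller than $3/2$ is $\Sigma^p_2$-hard.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the meta-theorem of Grüne, Henke, Rotenberg, and Wulf follows from a market with two products and one substitute.
The underlying problem enters the hardness proof only through \eqref{eq:value} and the correspondence between its solutions and those of $\Phi$.
For this reason, the direction of optimization and the range of the prices need no separate treatment.

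We have not tried to optimize the factor in \cref{cor:gap}.
Like the original proof, ours does not address the question raised in \cite{GHRW} of a comparable $\NP$-completeness meta-theorem for underlying problems that are solvable in polynomial time.

\end{document}
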